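\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\newcommand{\of}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\textbf{A short proof of Camere's theorem on symplectic involutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is about the fixed locus of a symplectic involution on an irreducible holomorphic symplectic fourfold $X$ with $b_2(X)=23$. We show that the number $N$ of isolated fixed points and the number $K$ of fixed K3 surfaces can be found without computing the Chern character of any normal bundle.

Nikulin \cite{Nik} proved that a symplectic involution of a K3 surface has eight fixed points. For $X$ as above, Camere \cite{Cam} proved that $(N,K)$ is $(12,0)$, $(36,0)$ or $(28,1)$, and that an abelian surface is fixed whenever $K=0$. She evaluates the holomorphic Lefschetz formula for each of $\of_X$, $\Omega^1_X$ and $\Omega^2_X$. Each of the three equations contains a further unknown, the integral of $c_2(X)$ over the fixed surfaces, which is then eliminated. Starting from her theorem, Mongardi \cite{Mon} excluded the first two cases for deformations of the Hilbert square of a K3 surface.

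Our proof uses only the two equations
\[
N+16K=4\tau+24,\qquad N+24K=4\tau+24+\tfrac12(\tau^2-9),
\]
where $\tau$ is the trace of the involution on $H^{1,1}(X)$. The first is the holomorphic Lefschetz formula for the virtual bundle $4\of_X-\Omega^1_X$. For this bundle, the numerator of the local term at a fixed surface $Z$ equals its denominator plus $c_2(Z)$, so the normal bundle cancels and the extra unknown never appears. The second equation just computes the Euler characteristic of the fixed locus, and it replaces the whole calculation with $\Omega^2_X$.

Several ingredients come from earlier work. Beauville \cite{Be2} combined the topological and holomorphic Lefschetz formulas in the antisymplectic case, and we compute the topological Lefschetz number as he does. The first equation is a linear combination of two of Camere's; our point is that it is easier to prove than either of them. It is an equivariant form of Salamon's relation \cite{Sal}, which for fourfolds reads $4\chi(\of_X)-\chi(\Omega^1_X)=e(X)/6$. A related count for cohomologically trivial automorphisms is due to Jiang and Liu \cite{JL}, who apply the orbifold Salamon relation of Fu and Menet \cite{FM} to a partial resolution of the quotient.

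Sections \ref{ihs} and \ref{lef} state the general results we use. The cancellation is carried out in Section \ref{fix}, and the theorem is proved in Section \ref{inv}. Section \ref{tori} is a supplement, in which we exclude the first two cases without deforming the involution.

\section{Irreducible holomorphic symplectic fourfolds}\label{ihs}

Throughout, $X$ is a simply connected compact K\"ahler fourfold such that $H^{2,0}(X)$ is spanned by a symplectic form $\omega$. A \emph{symplectic involution} is an automorphism $i$ of order two with $i^*\omega=\omega$. We do not assume that $X$ is projective, so the abelian surfaces of \cite{Cam} will be called complex tori.

We need two facts about cohomology, both of which are also inputs in \cite{Cam}.
\begin{enumerate}
\item[(A)] The classes $1,\bar\omega,\bar\omega^2$ form a basis of $H^*(X,\of_X)$ (Beauville \cite{Be1}).
\item[(B)] If $b_2(X)=23$, the odd Betti numbers of $X$ vanish and cup product gives an isomorphism $S^2H^2(X,\C)\cong H^4(X,\C)$ (Guan \cite{G}).
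\end{enumerate}

\section{Lefschetz formulas}\label{lef}

Let $i$ be a holomorphic involution of a compact complex manifold $M$. Near a fixed point $i$ is linear in suitable coordinates. Hence each connected component $Z$ of $\Fix(i)$ is smooth, and $TM_{|Z}=TZ\oplus N_Z$, where $di$ acts as $+1$ on $TZ$ and as $-1$ on $N_Z$.

Writing $e$ for the Euler characteristic, the topological Lefschetz formula is
\begin{equation}\label{top}
e(\Fix(i))=\sum_k(-1)^k\Tr\bigl(i^*|H^k(M,\C)\bigr).
\end{equation}
For a holomorphic vector bundle $E$ with an involution lifting $i$, put
\[
L(E)=\sum_q(-1)^q\Tr\bigl(i^*|H^q(M,E)\bigr),
\]
and let $E_Z^{\pm}$ be the $(\pm1)$-eigenbundles of $E_{|Z}$. The holomorphic Lefschetz formula of Atiyah and Singer \cite[Theorem 4.6]{AS} is
\begin{equation}\label{hol}
L(E)=\sum_Z\int_Z\Td(Z)\,\frac{\ch E_Z^+-\ch E_Z^-}{D_Z},
\qquad D_Z=\sum_{p\geq0}\ch(\wedge^pN_Z^*).
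\end{equation}

\section{Fixed components}\label{fix}

In this section $i$ is a symplectic involution of $X$, and $b_2(X)$ is arbitrary. The following lemma is standard.

\begin{lem}\label{comp}
A component $Z$ of $\Fix(i)$ is a point, a K3 surface or a two-dimensional complex torus. If $Z$ is a surface, then $\wedge^2N_Z^*$ is trivial.
\end{lem}
\begin{proof}
Since $\omega$ is invariant, the eigenbundles $TZ$ and $N_Z$ are $\omega$-orthogonal, so $\omega$ is nondegenerate on each of them. Thus $\dim Z$ is $0$ or $2$. In the second case $\omega$ trivializes both $K_Z$ and $\wedge^2N_Z^*$, and a compact K\"ahler surface with trivial canonical bundle is a K3 surface or a torus.
\end{proof}

\begin{pro}\label{key}
If $\Fix(i)$ has $N$ isolated points and $K$ components that are K3 surfaces, then
\[
4L(\of_X)-L(\Omega^1_X)=\frac N2+8K.
\]
\end{pro}
\begin{proof}
By (\ref{hol}), a component $Z$ contributes to the left side the number
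\[
\int_Z\Td(Z)\,\frac{4-\ch\Omega^1_Z+\ch N_Z^*}{D_Z}.
\]
For a point this is $(4+4)/16=1/2$.

For a surface, Lemma \ref{comp} gives $D_Z=2+\ch N_Z^*$ and $\ch\Omega^1_Z=2-c_2(Z)$. The numerator is therefore $D_Z+c_2(Z)$. As $c_2(Z)$ has top degree and $D_Z$ has constant term $4$, the contribution is
\[
\int_Z\Bigl(1+\frac{c_2(Z)}{12}\Bigr)\Bigl(1+\frac{c_2(Z)}{4}\Bigr)=\frac{e(Z)}{3}.
\]
This is $8$ for a K3 surface and $0$ for a torus.
\end{proof}

\section{Symplectic involutions}\label{inv}

We can now prove the main theorem of \cite{Cam}.

\begin{teo}[Camere]\label{main}
Suppose that $b_2(X)=23$. Let $i$ be a symplectic involution of $X$ with $N$ isolated fixed points, $K$ fixed K3 surfaces and trace $\tau$ on $H^{1,1}(X)$. Then
\[
(\tau,N,K)=(-3,12,0),\quad(3,36,0)\quad\text{or}\quad(5,28,1).
\]
In the first two cases some component of $\Fix(i)$ is a two-dimensional complex torus.
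\end{teo}
\begin{proof}
\textbf{The holomorphic count.} By (A), $L(\of_X)=3$. By (B), the only nonzero cohomology groups of $\Omega^1_X$ are $H^{1,1}(X)$ and $H^{1,3}(X)\cong H^{1,1}(X)\otimes\C\bar\omega$, so $L(\Omega^1_X)=-2\tau$. Proposition \ref{key} gives
\begin{equation}\label{one}
N+16K=4\tau+24.
\end{equation}

\textbf{The topological count.} The trace of $i^*$ is $\tau+2$ on $H^2$, and hence on its dual $H^6$. An operator $g$ has trace $\frac12\bigl((\Tr g)^2+\Tr(g^2)\bigr)$ on the symmetric square. So (\ref{top}), Lemma \ref{comp} and (B) give
\begin{equation}\label{two}
N+24K=2+2(\tau+2)+\frac{(\tau+2)^2+23}{2}=4\tau+24+\frac{\tau^2-9}{2}.
\end{equation}

\textbf{The three cases.} Solving (\ref{one}) and (\ref{two}), we find
\[
16K=\tau^2-9,\qquad N=37-(\tau-2)^2.
\]
Since $N\geq0$, the integer $\tau$ lies between $-4$ and $8$. In this range $16$ divides $\tau^2-9$ only for $\tau=-3,3,5$, and these values give the three triples.

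Finally, if $K=0$ and no torus is fixed, then $\Fix(i)$ is finite. Formula (\ref{hol}) then reads $3=L(\of_X)=N/16$, which is false for $N=12$ and for $N=36$.
\end{proof}

\section{Fixed tori}\label{tori}

Camere conjectured that no torus is ever fixed. Mongardi \cite[\S4]{Mon} proved this for fourfolds of $K3^{[2]}$ type by showing that the invariant part of $H^2(X)$ injects into the cohomology of a fixed torus. To do so he deforms $(X,i)$ until this invariant part is an irreducible Hodge structure. A recent preprint of Fu, Wang and Zheng \cite{FWZ} states that $b_2(X)=23$ forces $X$ to be of $K3^{[2]}$ type. We therefore claim no novelty for the conclusion below. We follow Mongardi's strategy, but obtain the injectivity from a pointwise identity, using neither of these two results.

\begin{pro}\label{inj}
Let $Z$ be a two-dimensional component of the fixed locus of a symplectic involution $i$ of $X$. Then the restriction map $H^{1,1}(X)^i\to H^{1,1}(Z)$ is injective.
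\end{pro}
\begin{proof}
On $H^{1,1}(X)$ the pairing $b(\alpha,\beta)=\int_X\alpha\beta\omega\bar\omega$ is a nonzero multiple of the Beauville--Bogomolov form, and it is nondegenerate \cite[\S8]{Be1}. Being invariant, it remains nondegenerate on $H^{1,1}(X)^i$.

By averaging, represent two invariant classes by invariant closed $(1,1)$-forms $\alpha$ and $\beta$. Since $\omega^2$ trivializes $K_X$, there is a unique $(0,2)$-form $\eta$ with
\begin{equation}\label{eta}
\alpha\wedge\beta\wedge\omega=\eta\wedge\omega^2,
\end{equation}
and $\bar\partial\eta=0$. By (A), $\eta=c\bar\omega+\bar\partial\xi$ for a constant $c$ and a $(0,1)$-form $\xi$.

At a point $z\in Z$, let $T=T_zZ$ and $U=N_{Z,z}$. An invariant $2$-form has no mixed terms on $T\oplus U$, so $\omega=\omega_T+\omega_U$, and likewise for $\alpha$ and $\beta$. Restrict (\ref{eta}) to the subspace $T^{1,0}\oplus T^{0,1}\oplus U^{1,0}$ of the complexified tangent space. There $\alpha_U$ and $\beta_U$ vanish and $\eta$ reduces to its component $\eta_T$ on $T$, so
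\[
\alpha_T\wedge\beta_T\wedge\omega_U=2\,\eta_T\wedge\omega_T\wedge\omega_U.
\]
As $\omega_U\neq0$, this says that $\alpha\wedge\beta=2\eta\wedge\omega$ on $Z$. Stokes' theorem on $Z$ and on $X$ now gives
\[
\int_Z\alpha\beta=2c\int_Z\omega\bar\omega,\qquad b(\alpha,\beta)=c\int_X\omega^2\bar\omega^2.
\]
Suppose that the class of $\alpha$ restricts to zero on $Z$. Since $\int_Z\omega\bar\omega>0$, we get $c=0$, and hence $b(\alpha,\beta)=0$, for every invariant $\beta$. So the class of $\alpha$ is zero.
\end{proof}

\begin{cor}
If $b_2(X)=23$, the fixed locus of every symplectic involution of $X$ consists of $28$ points and one K3 surface.
\end{cor}
\begin{proof}
By Theorem \ref{main}, $\dim H^{1,1}(X)^i=(21+\tau)/2\geq9$. A two-dimensional torus has $h^{1,1}=4$, so by Proposition \ref{inj} none is fixed. Only the third case of Theorem \ref{main} remains.
\end{proof}

\begin{thebibliography}{99}
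\bibitem{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators III, \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{Be1} A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} 18 (1983), 755--782.

\bibitem{Be2} A. Beauville, Antisymplectic involutions of holomorphic symplectic manifolds, \emph{J. Topol.} 4 (2011), 300--304; arXiv:1008.3108.

\bibitem{Cam} C. Camere, Symplectic involutions of holomorphic symplectic four-folds, \emph{Bull. Lond. Math. Soc.} 44 (2012), 687--702; arXiv:1010.2607.

\bibitem{FWZ} J. Fu, S. Wang and Z. Zheng, Hyperk\"ahler fourfolds with $b_2=23$ are of $K3^{[2]}$ type, preprint, arXiv:2612.04197.

\bibitem{FM} L. Fu and G. Menet, On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four, \emph{Math. Z.} 299 (2021), 203--231.

\bibitem{G} D. Guan, On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four, \emph{Math. Res. Lett.} 8 (2001), 663--669.

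\bibitem{JL} C. Jiang and W. Liu, On numerically trivial automorphisms of compact hyperk\"ahler manifolds of dimension 4, arXiv:2308.03394.

\bibitem{Mon} G. Mongardi, Symplectic involutions on deformations of $K3^{[2]}$, \emph{Cent. Eur. J. Math.} 10 (2012), 1472--1485; arXiv:1107.2854.

\bibitem{Nik} V. V. Nikulin, Finite groups of automorphisms of K\"ahlerian K3 surfaces, \emph{Trudy Moskov. Mat. Obshch.} 38 (1979), 75--137.

\bibitem{Sal} S. Salamon, On the cohomology of K\"ahler and hyper-K\"ahler manifolds, \emph{Topology} 35 (1996), 137--155.
\end{thebibliography}

\end{document}
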